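\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{\bf\Large A density Corr\'adi--Hajnal theorem for complete partite hypergraphs outside a short window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be a complete $r$-partite $r$-graph on $s$ vertices, $r\ge3$, and let $\ex(n,(t+1)\K)$ be the largest size of an $n$-vertex $r$-graph without $t+1$ vertex-disjoint copies of $\K$. Hou, Hu, Li, Liu, Yang and Zhang estimated this function when $st/n$ is very close to $0$ or to $1$, and Lang conjectured an asymptotic formula for the whole range.

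We prove Lang's formula for every $r$ and all part sizes, except when $st/n$ lies in a window of length less than $\frac1{r+1}$. For many $\K$, including all those with three quarters of their vertices in one part, there is no exception. We also extend the sharper bound of Hou et al.\ for their second interval to the whole range below the window in which its construction is the unique best one. The main new tool is a sharp tail inequality for linear combinations of order statistics, which we derive from a theorem of Vlassis and Thomas and a new extremal property of half-spaces in a simplex.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
For $r\ge2$, an \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. We write $|\cH|$ for the number of edges and $\cH-U$ for the $r$-graph left after deleting the vertices of $U$. Let $\ex(n,(t+1)F)$ be the largest size of an $n$-vertex $r$-graph that is \textbf{$(t+1)F$-free}, that is, has no $t+1$ vertex-disjoint copies of $F$. The $r$-graphs attaining it form the family $\EX(n,(t+1)F)$. For $t=0$ we obtain the \textbf{Tur\'an number} $\ex(n,F)$.

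Determining $\ex(n,(t+1)F)$ is the edge-density counterpart of the minimum degree problem solved for triangles by Corr\'adi and Hajnal~\cite{CH}. Erd\H{o}s and Gallai~\cite{EG} settled the case $F=K_2$, and Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} settled $F=K_3$ for large $n$. The case of a single $r$-edge is the Erd\H{o}s Matching Conjecture~\cite{E65}. For fixed $r$ and large $t$ it was proved this year, first for $n\ge(r+1)t$ by Cao, Liu and Zhang~\cite{CLZ} and then for all $n$ by Chi, Sun and Wang~\cite{CSW}.

Throughout the paper, $1\le s_1\le\dots\le s_r$ are integers, $\K:=K^r_{s_1,\dots,s_r}$ is the complete $r$-partite $r$-graph with these part sizes, and
\[
\sigma_j:=s_1+\dots+s_j,\qquad s:=\sigma_r .
\]
Hou, Hu, Li, Liu, Yang and Zhang~\cite{HHLLYZ} studied $r$-partite $F$ on three intervals of $t$. The first consists of sublinear values. Their results on the other two are as follows, with the error term in~(ii) simplified.

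\begin{theorem}[Hou--Hu--Li--Liu--Yang--Zhang~\cite{HHLLYZ}]\label{THM:old}
Let $F$ be a spanning subgraph of $\K$, let $n$ be large, and put $m:=s_1(t+1)-1$.
\begin{enumerate}[label=(\roman*)]
\item There is $C=C(\K)$ such that, if $s_1\ge2$ and $C\left(1+\frac{\ex(n,F)}{n^{r-1}}\right)\le t\le\frac{n}{512es_1s^3r!}$, then
\begin{equation}\label{equ:second}
\ex(n,(t+1)F)\le\binom nr-\binom{n-m}r+\ex(n-m,F).
\end{equation}
\item If $\frac ns-\frac{n}{16e^2r^4s^2s_1\cdots s_r}\le t\le\frac ns$, then $\ex(n,(t+1)F)\le\binom{s(t+1)-1}r+o(n^r)$.
\end{enumerate}
\end{theorem}

These bounds correspond to the first and the last of $r$ natural constructions. For $j\in[r]$ and $s(t+1)\le n$, let $\cA_j(n,t)$ consist of all $r$-subsets of $[n]$ with at least $j$ elements in $[\sigma_j(t+1)-1]$. A copy of $\K$ in $\cA_j(n,t)$ has at least $j$ whole parts inside this set, so $\cA_j(n,t)$ is $(t+1)\K$-free. Define
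\[
B_j(p):=\sum_{i=j}^r\binom rip^i(1-p)^{r-i}
\quad\text{and}\quad
\lambda(\beta):=\max_{j\in[r]}B_j(\sigma_j\beta)\quad\text{for }0\le\beta\le1/s.
\]
Counting edges gives the following.

\begin{proposition}\label{PROP:lower}
If $s(t+1)\le n$, then $\ex(n,(t+1)\K)\ge\lambda(t/n)\binom nr-O(n^{r-1})$.
\end{proposition}

\begin{conjecture}[Lang~\cite{Lang}]\label{CONJ:Lang}
For $s(t+1)\le n$,
\begin{equation}\label{equ:Lang}
\ex(n,(t+1)\K)=\lambda(t/n)\binom nr+o(n^r).
\end{equation}
\end{conjecture}

Lang stated this for all spanning subgraphs of $\K$. In that generality it was refuted by Chen, Liu, Sun and Wang~\cite{CLSW}, whose counterexample is a tree that is not complete bipartite. For $\K$ itself, the case $r=2$ is a theorem of Grosu and Hladk\'y~\cite{GH}. Han, Sun and Wang~\cite{HSW}, continuing~\cite{GHSW}, proved the case $K^3_{1,1,2}$, and the case of equal parts reduces to~\cite{CSW}. For general part sizes, the Matching Conjecture gives the right answer only when $st/n$ is close to $1$, and we know of no other result beyond Theorem~\ref{THM:old}.

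\subsection{The asymptotic formula}
Let
\[
\theta^-:=\max\left\{1-\frac4{3(r+1)},\ \frac s{s+s_r}\right\},
\]
and let $\theta^+$ be the root in $(0,1)$ of $\theta^r=1-(1-\theta/r)^r$. For $r\ge3$ we have $\theta^+<1-\frac1{3(r+1)}$ (Fact~\ref{FACT:numbers}), so $\theta^+-\theta^-<\frac1{r+1}$. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $r\ge3$ and $s_r\ge\dots\ge s_1\ge1$ be integers. Then~\eqref{equ:Lang} holds uniformly for all integers $t\ge0$ satisfying
\[
s(t+1)\le n\quad\text{and}\quad \frac{st}n\notin(\theta^-,\theta^+).
\]
\end{theorem}

In many cases the window can be removed.

\begin{theorem}\label{THM:full}
Let $r\ge3$. Conjecture~\ref{CONJ:Lang} holds for all $t$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\lambda(\beta_0)=(s\beta_0)^r$ for some $\beta_0\in(0,\theta^-/s]$.
\item $s_r\ge3s/4$.
\item $s_1=\dots=s_r$.
\end{enumerate}
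\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The range $st/n\ge\theta^+$ of Theorem~\ref{THM:main} and case~(iii) of Theorem~\ref{THM:full} are routine consequences of~\cite{CSW}. Our contribution is the range $st/n\le\theta^-$ for unequal parts, together with cases~(i) and~(ii). Inside the window, Conjecture~\ref{CONJ:Lang} remains open in general.
\item The intermediate constructions are needed. For $K^3_{1,10,10}$, case~(i) applies with $\beta_0=2/63$, so the whole range is determined. The best construction is $\cA_1$ for small $t/n$, it is $\cA_2$ at $t/n=1/44$, and it is $\cA_3$ for $t/n\ge2/63$.
\item It was conjectured in~\cite{HHLLYZ} that three constructions give the asymptotics when $s_1=\dots=s_r\ge2$. The proof of case~(iii) shows that only $\cA_1$ and $\cA_r$ matter for linear $t$. With Theorem~\ref{THM:old}(i), this confirms that conjecture whenever $tn^{r-1}/\ex(n,\K)\to\infty$.
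\end{itemize}
Theorems~\ref{THM:main} and~\ref{THM:full} are proved in Section~\ref{SEC:asymptotic}.

\subsection{The second interval}
By Proposition~\ref{PROP:lower}, the bound~\eqref{equ:second} fails for $F=\K$ wherever some $\cA_j$ has a larger limiting density than $\cA_1$. Below the window, and apart from ties, this is the only obstruction.

\begin{theorem}\label{THM:second}
Let $r\ge3$, and let $F$ be a spanning subgraph of $\K$ with at least one edge. Let $I\subset(0,\theta^-/s)$ be a compact set such that
\[
B_1(s_1\beta)>B_j(\sigma_j\beta)\quad\text{for all }\beta\in I\text{ and }2\le j\le r.
\]
Then~\eqref{equ:second} holds whenever $n$ is sufficiently large and $t/n\in I$. If $s_1=1$, then it holds with equality, and every extremal $r$-graph consists of all $r$-sets meeting some $t$-set together with a member of $\EX(n-t,F)$ on the other vertices.
\end{theorem}

For example, one can always take $I=\left[\varepsilon,\frac{rs_1}{3s^2}\right]$ with $\varepsilon>0$, whereas Theorem~\ref{THM:old}(i) stops at $\frac1{512es_1s^3r!}$. Indeed, for such $\beta$ we have $x:=rs_1\beta\le s\beta\le\frac13$, so $B_1(s_1\beta)\ge x-\frac{x^2}2\ge\frac56x$. For $j\ge2$, the inequality $\sigma_j\le js/r$ gives $B_j(\sigma_j\beta)\le\binom r2(\sigma_j\beta)^2/\binom j2\le2(s\beta)^2\le\frac23x$.

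Theorem~\ref{THM:second} is proved in Section~\ref{SEC:second}.

\subsection{A tail inequality}
For $x\in[0,\infty)^r$, let $x_{(1)}\ge\dots\ge x_{(r)}$ be its coordinates in decreasing order, and put $x_{(r+1)}:=0$. The results above rest on the next theorem.

\begin{theorem}\label{THM:tail}
Let $r\ge2$, and let $Z_1,\dots,Z_r\in(0,1]$ be such that $\frac{1-Z_j}{r+1-j}$ is nondecreasing in $j$. If $X_1,\dots,X_r$ are independent nonnegative random variables with means at most $1$, then
\[
\Pb\Big(\sum_{j=1}^rZ_j\big(X_{(j)}-X_{(j+1)}\big)\ge1\Big)\le\max_{j\in[r]}B_j(Z_j).
\]
\end{theorem}

The bound is attained, for a suitable $j$, by variables of mean $1$ with values in $\{0,1/Z_j\}$.

The case $Z_j=j/(r+\delta)$ with $\delta\ge1$ concerns ordinary sums. It was solved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{FHWYZZ}, who combined a theorem of Vlassis and Thomas~\cite{VT} with an inequality of Gr\"unbaum type. We take from them the idea of using~\cite{VT} to pass to half-spaces in a simplex. The geometric step has to be different here, because every one of the $r$ candidates can be extremal. It is supplied by Lemma~\ref{LEMMA:two-values}.

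Theorem~\ref{THM:tail} is proved in Section~\ref{SEC:tail}. The next section collects the results we quote, two of which come from 2026 preprints.

\section{Preliminaries}
We begin with two elementary estimates.

\begin{fact}\label{FACT:numbers}
For $r\ge3$ we have $\big(1-\frac4{3(r+1)}\big)^r>\frac14$ and $\theta^+<1-\frac1{3(r+1)}$.
\end{fact}
\begin{proof}
The logarithmic mean is at least the geometric mean, so $\log\frac{3r+3}{3r-1}\le\frac4{\sqrt{(3r+3)(3r-1)}}\le\frac4{3r}$. The first inequality follows because $e^{-4/3}>\frac14$. For the second,
\[
(\theta^+)^r<1-\Big(1-\frac1r\Big)^r\le\frac{19}{27}<e^{-1/3}\le\Big(1-\frac1{3r+3}\Big)^r.\qedhere
\]
\end{proof}

\begin{fact}\label{FACT:binomial}
Suppose that $q\ge\frac4{3(r+1)}$, $i\in[r]$ and $iq<1$. Then $B_{r+1-i}(1-iq)\le(1-q)^r$.
\end{fact}
\begin{proof}
The left side is $T_i:=\Pb(\mathrm{Bin}(r,iq)\le i-1)$ and the right side is $T_1$. It suffices to prove $T_{i+1}\le T_i$ when $1\le i<r$ and $(i+1)q<1$. We have
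\[
T_i-T_{i+1}=\binom ri\left((r-i)\int_{iq}^{(i+1)q}p^i(1-p)^{r-i-1}\,dp-(iq)^i(1-iq)^{r-i}\right).
\]
Put $M:=r+1-i\ge2$ and $c:=q/(1-iq)<1$, and substitute $p=(i+x)q$. Then $T_i-T_{i+1}$ is a positive multiple of
\[
(M-1)c\int_0^1\Big(1+\frac xi\Big)^i(1-cx)^{M-2}\,dx-1\ \ge\ \frac{1-(1-c)^M}{Mc}-2(1-c)^{M-1},
\]
where we used $(1+x/i)^i\ge1+x$ and integrated by parts. With $v:=c/(1-c)$, the right side is nonnegative if and only if $(1+v)^M\ge1+2Mv$. Hence it is enough that
\[
\frac{(M-1)v}2+\frac{(M-1)(M-2)v^2}6+\frac{(M-1)(M-2)(M-3)v^3}{24}\ge1.
\]
Now $1/v=1/q-i-1\le(3M-5)/4$. If $M\le3$, then the first term is at least $1$. If $M\ge4$, then $(M-1)v\ge\frac43$, $(M-1)(M-2)v^2\ge\frac{16}9$ and $(M-3)v\ge\frac47$, so the sum is at least $\frac23+\frac8{27}+\frac8{189}>1$.
\end{proof}

\subsection{Hypergraphs}
\begin{theorem}[Erd\H{o}s~\cite{E64}]\label{THM:Erdos}
For fixed $k\ge2$ and $q\ge1$, we have $\ex(n,K^k_{q,\dots,q})=o(n^k)$.
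\end{theorem}

The \textbf{density} of disjoint vertex sets $U_1,\dots,U_r$ is the proportion of their transversal $r$-sets that are edges. The sets are \textbf{$\eta$-regular} if passing to subsets $U_i'\subset U_i$ with $|U_i'|\ge\eta|U_i|$ changes the density by at most $\eta$.

\begin{theorem}[Weak regularity lemma, see~\cite{Chung}]\label{THM:regularity}
For $r\ge2$ and $\eta>0$ there is $M_0$ such that every $r$-graph on a sufficiently large number $n$ of vertices has a vertex partition $V_0,V_1,\dots,V_M$ with $1/\eta\le M\le M_0$, $|V_0|\le\eta n$ and $|V_1|=\dots=|V_M|$, in which all but at most $\eta M^r$ of the $r$-subsets of $\{V_1,\dots,V_M\}$ are $\eta$-regular.
\end{theorem}

\subsection{Random variables}
Let $E_0,E_1,\dots,E_{r+1}$ be independent exponential variables of mean $1$, and put $D_i:=E_i/(E_1+\dots+E_{r+1})$ for $i\in[r+1]$. The vector $(D_i)$ is uniform on the simplex, and $\Pb(D_1+\dots+D_j\le p)=B_j(p)$. For $x\in[0,\infty)^r$ define
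\[
G(x):=\Pb(x_1D_1+\dots+x_rD_r\le1).
\]
The following was conjectured by Gaffke~\cite{Gaffke}; see also~\cite[Theorem~2.1]{MRSWW}.

\begin{theorem}[Vlassis--Thomas~\cite{VT}]\label{THM:VT}
If $X_1,\dots,X_r$ are independent nonnegative random variables with means at most $1$, then $\Pb(G(X_1,\dots,X_r)\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$.
\end{theorem}

The next theorem is used only for $st/n\ge\theta^+$ and for equal parts.

\begin{theorem}[Chi--Sun--Wang~\cite{CSW}]\label{THM:CSW}
Let $0<\theta\le1$. If $X_1,\dots,X_r$ are i.i.d.\ nonnegative random variables with mean at most $\theta/r$, then
\[
\Pb(X_1+\dots+X_r\ge1)\le\max\{1-(1-\theta/r)^r,\ \theta^r\}.
\]
The two terms agree only at $\theta=\theta^+$, and the second is larger for $\theta>\theta^+$.
\end{theorem}

\section{Proof of the tail inequality}\label{SEC:tail}
In this section we prove Theorem~\ref{THM:tail}. In view of Theorem~\ref{THM:VT}, we need a lower bound on the quantiles of $\sum x_iD_i$. We raise the smallest coordinates of $x$ until all coordinates are equal, and we bound the speed at which the quantile moves. The main step shows that this speed is largest for vectors with only two distinct coordinates.

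\subsection{Preparations}
Let $\Omega$ be the set of $y\in\mathbb R^{r+1}$ that have both a positive and a negative coordinate. Put $Y:=\sum_{i=1}^{r+1}y_iE_i$ and $\Phi(y):=\Pb(Y\le0)$. For $y\in\Omega$ and $w\in\mathbb R$, the variable $Y+wE_0$ has a positive continuous density, whose value at $0$ is
\begin{equation}\label{equ:h}
h(w)=h_y(w):=\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{(1-\ii w\xi)\prod_k(1-\ii y_k\xi)}.
\end{equation}
By dominated convergence, $h$ is continuous in $(y,w)$, and it is $C^1$ in $(y,w)$ where $y$ has at least three nonzero coordinates. Where $y$ has no zero coordinate, $h$ is smooth in $(y,w)$ for $w\ne0$, and $h_y(0)$ is smooth in $y$.

We write $\partial_i:=\partial/\partial y_i$ and use square brackets for divided differences. Thus $h[w,w']=\frac{h(w)-h(w')}{w-w'}$ and $h[w,w]=h'(w)$. Differentiating with respect to a weight by adding an exponential summand, as in the next lemma, is a classical device; see~\cite{BDHP,SB}.

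\begin{lemma}\label{LEMMA:identities}
The function $\Phi$ is $C^1$ on $\Omega$, and there
\begin{equation}\label{equ:basic}
\partial_i\Phi=-h(y_i),\qquad \sum_iy_ih(y_i)=0,\qquad \sum_ih(y_i)=r\,h(0).
\end{equation}
If $y\in\Omega$ has at least three nonzero coordinates, then for all $w$,
\begin{equation}\label{equ:euler}
\partial_ih(w)=h[w,y_i],\qquad wh'(w)+\sum_iy_ih[w,y_i]=-h(w).
\end{equation}
\end{lemma}
\begin{proof}
We use the identity
\[
\frac1{1-\ii w\xi}-\frac1{1-\ii w'\xi}=\frac{\ii\xi(w-w')}{(1-\ii w\xi)(1-\ii w'\xi)}.
\]
By Fourier inversion, replacing $y_i$ with $w$ changes the distribution function of $Y$ by $-(w-y_i)$ times the density of $Y+wE_0$. Hence $\partial_i\Phi=-h(y_i)$. Differentiating~\eqref{equ:h} under the integral and using the same identity gives $\partial_ih(w)=h[w,y_i]$.

The function $\Phi$ is homogeneous of degree $0$, and $h$ is homogeneous of degree $-1$ in $(y,w)$. Euler's relation gives the second identities in~\eqref{equ:basic} and~\eqref{equ:euler}. Taking $w=0$ in the latter gives $\sum_i(h(y_i)-h(0))=-h(0)$. This is the last identity in~\eqref{equ:basic}, and it extends to $\Omega$ by continuity.
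\end{proof}

Suppose that the nonzero coordinates of $y\in\Omega$ are $k$ copies of $a>0$ and $l$ copies of $-1$. Then~\eqref{equ:basic} yields
\begin{equation}\label{equ:two}
k\,h(a)=\frac{k+l-1}{1+a}\,h(0),\qquad l\,h(-1)=\frac{a(k+l-1)}{1+a}\,h(0).
\end{equation}
Call $\alpha$ \textbf{exceptional} if $\alpha=\Phi(y)$ for such a vector with $k,l\ge2$ and $a=\frac{l-1}{k-1}$. There are finitely many exceptional values.

For $j\in[r]$ and $\alpha\in(0,1)$, define
\[
\mathcal Y_j(\alpha):=\big\{y\in[-1,\infty)^j\times\{-1\}^{r+1-j}\colon\Phi(y)=\alpha\big\}
\quad\text{and}\quad
\rho(y):=\frac{h_y(-1)}{h_y(0)}.
\]
On $[-1,\infty)^j\times\{-1\}^{r+1-j}$, the function $\Phi$ is continuous, equals $1$ when no coordinate is positive, and tends to $0$ as $\max_iy_i\to\infty$. So $\mathcal Y_j(\alpha)$ is a nonempty compact subset of $\Omega$, and $\rho$ attains a maximum on it.

\begin{lemma}\label{LEMMA:two-values}
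Suppose that $\alpha\in(0,1)$ is not exceptional. Then the coordinates of every maximizer of $\rho$ on $\mathcal Y_j(\alpha)$ take exactly two values.
\end{lemma}

\subsection{Two values: proof of Lemma~\ref{LEMMA:two-values}}
The first-order conditions will show that $1/h$ agrees with a quadratic polynomial at all coordinates, which leaves room for at most three values. The second-order conditions will then exclude three values.

\begin{proof}[Proof of Lemma~\ref{LEMMA:two-values}]
Let $y$ be a maximizer. For a vector with coordinates $a,b,-1,0,\dots,0$, where $a>0$ and $b\ge0$, put $T:=aE_1+bE_2$. Then
\[
\Phi=h(0)=\E e^{-T}=\frac1{(1+a)(1+b)},\qquad
\rho=\frac{\E\,Te^{-T}}{\E e^{-T}}=2-\frac1{1+a}-\frac1{1+b}.
\]
With $\Phi$ fixed, $a=b$ gives a strictly larger $\rho$ than $b=0$. Hence $y$ has at least three nonzero coordinates, and~\eqref{equ:euler} applies.

Put $u:=1/h$ and define
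\[
R(w):=1+\sum_{y_i\ne0}\frac{y_i}{w-y_i},\qquad
S(w):=\sum_{y_i\ne0}\frac{y_ih(y_i)}{w-y_i},\qquad
\mu(w):=|w|\prod_i\Big|1-\frac{y_i}w\Big|.
\]
Away from $0$ and the coordinates of $y$, equation~\eqref{equ:euler} and a direct calculation give
\begin{equation}\label{equ:ode}
wh'+Rh=S\quad\text{and}\quad w\mu'=R\mu.
\end{equation}
Call an index $i$ \textbf{free} if $y_i>-1$.

\begin{claim}\label{CLAIM:quadratic}
There is a quadratic polynomial $P$ with leading coefficient $\kappa>0$ that agrees with $u$ at $0$ and at every $y_i$. It satisfies $R=PS$ and $\kappa\sum_iy_i^2h(y_i)=1$. If some $y_i$ is zero, then $P'(0)=0$.
\end{claim}
\begin{proof}
Since $h[w,w']=-h(w)h(w')u[w,w']$, for every free $i$ we have
\begin{equation}\label{equ:gradient}
\partial_i\log\rho=h(y_i)\big(u[0,y_i]-u[-1,y_i]\big)=h(y_i)\,u[-1,0,y_i].
\end{equation}
As $\partial_i\Phi=-h(y_i)\ne0$, there is a Lagrange multiplier $\kappa$ for which $\mathcal L:=\log\rho+\kappa\Phi$ is stationary in the free coordinates. Thus $u[-1,0,y_i]=\kappa$ for all free $i$. Let $P(w)=\kappa w^2+\cdots$ be the polynomial that agrees with $u$ at $-1$ and $0$. Then
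\begin{equation}\label{equ:d}
d(w):=u(w)-P(w)=w(w+1)\big(u[-1,0,w]-\kappa\big)
\end{equation}
vanishes at every $y_i$.

It follows that the rational function $R-PS$ has no poles. By~\eqref{equ:basic}, we have $S(w)=w^{-2}\sum_iy_i^2h(y_i)+O(|w|^{-3})$ at infinity. So $R-PS$ is the constant $1-\kappa\sum_iy_i^2h(y_i)$. Again by~\eqref{equ:basic}, $S(0)=R(0)h(0)$, so this constant is $0$. In particular $\kappa>0$, and~\eqref{equ:ode} becomes
\begin{equation}\label{equ:ode2}
wh'=S\,h\,d.
\end{equation}
If some $y_i$ is zero, then $u[-1,0,0]=\kappa$, so $d'(0)=0$. Dividing~\eqref{equ:ode2} by $w$ and letting $w\to0$ gives $h'(0)=0$. Hence $P'(0)=u'(0)=0$.
\end{proof}

Let $w_*$ be the point where $P$ is smallest. A \textbf{gap} is an open interval between two consecutive distinct coordinate values of $y$ that are both positive or both negative.

\begin{claim}\label{CLAIM:gap}
Let $J$ be a gap. Then $S$ has a unique zero $w_0$ in $J$, the function $\mu$ is strictly unimodal on $J$ with its maximum at $w_0$, and $P>0$ on the closure of $J$. Moreover,
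\begin{equation}\label{equ:balance}
\int_J\mu(w)\frac{P'(w)}{P(w)^2}\,dw=0.
\end{equation}
In particular, $w_*\in J$.
\end{claim}
\begin{proof}
The residues of $S$ at the two ends of $J$ have the same sign, so $S$ has a zero $w_0\in J$. Regard $\log\mu$ as a function of $z=1/w$. Its second derivative is
\[
z^{-2}-\sum_{y_i\ne0}(z-1/y_i)^{-2}.
\]
This is negative, because $1/y_i$ lies between $0$ and $z$ when $y_i$ is the end of $J$ farther from $0$. By~\eqref{equ:ode}, $R$ therefore has at most one zero in $J$, counted with multiplicity. Since $R=PS$, this zero is $w_0$, and $P$ has no zero in $J$. At the ends of $J$ we have $P=u>0$ and $\mu=0$. This proves the first assertion.

By~\eqref{equ:ode}, $(\mu h)'=\mu S/w=\mu'/P$. Hence $\int_J\mu'/P=0$, and integration by parts gives~\eqref{equ:balance}. So $P'$ changes sign in $J$.
\end{proof}

\begin{claim}\label{CLAIM:no-zero}
No coordinate of $y$ is zero.
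\end{claim}
\begin{proof}
Otherwise $w_*=0$ by Claim~\ref{CLAIM:quadratic}, so there is no gap by Claim~\ref{CLAIM:gap}. The nonzero coordinates are then $k$ copies of some $a>0$ and $l$ copies of $-1$, with $k+l\ge3$. From $R=PS$ and $P'(0)=0$ we obtain $S'(0)=h(0)R'(0)$, that is,
\[
\frac{k\,h(a)}a-l\,h(-1)=\Big(\frac ka-l\Big)h(0).
\]
By~\eqref{equ:two}, this simplifies to $(k-1)a=l-1$. Hence $k,l\ge2$ and $\alpha$ is exceptional, a contradiction.
\end{proof}

Every gap contains $w_*$, so there is at most one gap, and $y$ takes at most three values. Suppose for a contradiction that it takes three values $-1<b<a$. Write $n_z$ for the multiplicity of the value $z$, and $\epsilon\in\{1,-1\}$ for the sign of $b$. The gap is $J=(b,a)$ if $b>0$, and $J=(-1,b)$ if $b<0$. In both cases $b$ is the end of $J$ nearer to $0$. Let $w_0$ be as in Claim~\ref{CLAIM:gap}.

\begin{claim}\label{CLAIM:hessian}
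We have $n_b=1$ and $\epsilon(w_*-w_0)\le0$.
\end{claim}
\begin{proof}
By Claim~\ref{CLAIM:no-zero}, $\Phi$ and $\rho$ are smooth near $y$. So the Hessian form $Q$ of $\mathcal L$ satisfies $Q(v)\le0$ for all $v$ supported on the free indices with $\sum_ih(y_i)v_i=0$. We compute $Q$ on these vectors.

For points near $y$, keep $\kappa$ fixed and define $P$ and $d$ as in~\eqref{equ:d}. By~\eqref{equ:gradient},
\[
\partial_i\mathcal L=\frac{h(y_i)\,d(y_i)}{y_i(y_i+1)}.
\]
At the maximizer $d(y_i)=0$, so for free $i$ and $k$,
\[
\partial_k\partial_i\mathcal L=\frac{h(y_i)}{y_i(y_i+1)}\Big((\partial_kd)(y_i)+\mathbf 1_{i=k}\,d'(y_i)\Big).
\]
By~\eqref{equ:euler}, $\partial_ku(w)=h(y_k)u(w)u[w,y_k]$. At a zero $w$ of $d$, this equals
\[
h(y_k)P(w)P[w,y_k]+\mathbf 1_{w=y_k}\,d'(y_k).
\]
The polynomial $\partial_kP$ has degree at most $1$ and agrees with $\partial_ku$ at $-1$ and $0$. So it is the remainder of the cubic $h(y_k)P(w)P[w,y_k]$ on division by $w(w+1)$. The quotient is $h(y_k)(\kappa^2(w+y_k)+C)$, where $C:=2\kappa P'(0)-\kappa^2$. Therefore
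\[
(\partial_kd)(y_i)=y_i(y_i+1)h(y_k)\big(\kappa^2(y_i+y_k)+C\big)+\mathbf 1_{y_i=y_k}\,d'(y_i).
\]
The first term contributes nothing to $Q(v)$, since $\sum_ih(y_i)v_i=0$. Letting $w\to z\in\{a,b\}$ in~\eqref{equ:ode2} gives $-u'(z)=n_zd'(z)$, that is, $d'(z)=-P'(z)/(n_z+1)$. Altogether,
\[
Q(v)=-\sum_{z\in\{a,b\}}\frac{h(z)P'(z)}{(n_z+1)z(z+1)}
\bigg(\Big(\sum_{y_i=z}v_i\Big)^2+\sum_{y_i=z}v_i^2\bigg).
\]

Since $w_*\in J$, we have $bP'(b)<0$. If $n_b\ge2$, then a vector with entries $1$ and $-1$ at two coordinates equal to $b$, and zeros elsewhere, gives $Q(v)>0$. Hence $n_b=1$.

Put $\omega_z:=n_zz(z+1)h(z)$. Then $\omega_a\omega_b$ has sign $\epsilon$. By~\eqref{equ:basic} and Claim~\ref{CLAIM:quadratic},
\[
\omega_a+\omega_b=\frac1\kappa\quad\text{and}\quad(w+1)S(w)=\frac{\omega_a}{w-a}+\frac{\omega_b}{w-b},
\]
so $w_0=\kappa(\omega_ab+\omega_ba)$. Take $v_i=1/(n_ah(a))$ when $y_i=a$, and $v_i=-1/h(b)$ when $y_i=b$. As $P'(w)=2\kappa(w-w_*)$, we obtain
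\[
0\ge Q(v)=-\frac{P'(a)}{\omega_a}-\frac{P'(b)}{\omega_b}=\frac{2(w_*-w_0)}{\omega_a\omega_b}.\qedhere
\]
\end{proof}

\begin{claim}\label{CLAIM:skew}
If $0<x<|w_0-b|$, then $w_0+\epsilon x\in J$ and $\mu(w_0+\epsilon x)>\mu(w_0-\epsilon x)$.
\end{claim}
\begin{proof}
Let $c$ be the end of $J$ other than $b$, and let $c'$ be the third value of $y$. In the direction $\epsilon$, the points appear in the order $c',0,b,w_0,c$. Put $\gamma_z:=1/|w_0-z|$, so that $\gamma_b>\gamma_0>\gamma_{c'}$. Since $n_b=1$, for $w_0+\epsilon x\in J$ we have
\[
\frac{\mu(w_0+\epsilon x)}{\mu(w_0)}
=(1+\gamma_bx)\left(\frac{1-\gamma_cx}{1+\gamma_0x}\right)^{n_c}\left(\frac{1+\gamma_{c'}x}{1+\gamma_0x}\right)^{n_{c'}}.
\]
The equation $\mu'(w_0)=0$ reads
\[
\gamma_b=A+n_{c'}(\gamma_0-\gamma_{c'}),\quad\text{where }A:=n_c(\gamma_c+\gamma_0).
\]
In particular $\gamma_b>\gamma_c$, which gives the first assertion. For $0<x<1/\gamma_b$,
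\[
\log\frac{\mu(w_0+\epsilon x)}{\mu(w_0-\epsilon x)}
=2\sum_{k\text{ odd}}\frac{x^k}k\Big(\gamma_b^k-n_c(\gamma_c^k+\gamma_0^k)-n_{c'}(\gamma_0^k-\gamma_{c'}^k)\Big).
\]
The term $k=1$ vanishes. Every other term is positive, because $A>\gamma_0$ and hence
\[
\gamma_b^k\ge A^k+kA^{k-1}n_{c'}(\gamma_0-\gamma_{c'})>n_c(\gamma_c^k+\gamma_0^k)+n_{c'}(\gamma_0^k-\gamma_{c'}^k).\qedhere
\]
\end{proof}

For $0<\eta<\mu(w_0)$, the set $J_\eta:=\{w\in J\colon\mu(w)>\eta\}$ is an interval with ends $w_0-\epsilon x_1$ and $w_0+\epsilon x_2$. Claim~\ref{CLAIM:skew} gives $x_2>x_1>0$. By Claim~\ref{CLAIM:hessian}, $w_*=w_0-\epsilon\delta$ with $\delta\ge0$. Since $x_2+\delta>|x_1-\delta|$, we have $P(w_0+\epsilon x_2)>P(w_0-\epsilon x_1)$, and so
\[
\epsilon\int_{J_\eta}\frac{P'}{P^2}=\frac1{P(w_0-\epsilon x_1)}-\frac1{P(w_0+\epsilon x_2)}>0.
\]
Integrating over $\eta$ gives $\epsilon\int_J\mu P'/P^2>0$. This contradicts~\eqref{equ:balance} and proves Lemma~\ref{LEMMA:two-values}.
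\end{proof}

\subsection{Order statistics: proof of Theorem~\ref{THM:tail}}
\begin{proof}[Proof of Theorem~\ref{THM:tail}]
We may assume that $\max_jB_j(Z_j)<1$. Fix a non-exceptional $\alpha$ with $\max_jB_j(Z_j)<\alpha<1$.

We first show that
\begin{equation}\label{equ:rho-bound}
\rho(y)\le\frac{r(1-Z_j)}{r+1-j}\quad\text{for all }j\in[r]\text{ and }y\in\mathcal Y_j(\alpha).
\end{equation}
By Lemma~\ref{LEMMA:two-values}, we may assume that $k\le j$ coordinates of $y$ equal some $a>0$ and the others equal $-1$. Put $p:=1/(1+a)$. Then $\alpha=\Pb(D_1+\dots+D_k\le p)=B_k(p)$, so $p>Z_k$. By~\eqref{equ:two} and the hypothesis of the theorem,
\[
\rho(y)=\frac{r(1-p)}{r+1-k}\le\frac{r(1-Z_k)}{r+1-k}\le\frac{r(1-Z_j)}{r+1-j}.
\]

Now let $x_1\ge\dots\ge x_r\ge x_{r+1}=0$ satisfy $\sum_jZ_j(x_j-x_{j+1})\ge1$. For $0\le\tau<x_1$, put $x_i^\tau:=\max\{x_i,\tau\}$. The variable $\sum_{i=1}^{r+1}x_i^\tau D_i$ has no atoms and has support $[\tau,x_1]$. So there is a unique $q(\tau)\in(\tau,x_1)$ with
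\[
\Pb\Big(\sum_ix_i^\tau D_i\le q(\tau)\Big)=\Phi\big(x_1^\tau-q(\tau),\dots,x_{r+1}^\tau-q(\tau)\big)=\alpha.
\]
The function $q$ is $1$-Lipschitz, and $q(\tau)\to x_1$ as $\tau\to x_1$.

If $x_{j+1}<\tau<x_j$, then the vector $y$ with $y_i:=(x_i^\tau-q(\tau))/(q(\tau)-\tau)$ belongs to $\mathcal Y_j(\alpha)$. Implicit differentiation, homogeneity, \eqref{equ:basic} and~\eqref{equ:rho-bound} give
\[
q'(\tau)=\frac{(r+1-j)\,h_y(-1)}{\sum_ih_y(y_i)}=\frac{r+1-j}r\,\rho(y)\le1-Z_j.
\]
Integrating over $[0,x_1)$, we obtain
\[
x_1-q(0)\le\sum_{j=1}^r(1-Z_j)(x_j-x_{j+1})\le x_1-1.
\]
Hence $q(0)\ge1$, and so $G(x_1,\dots,x_r)\le\alpha$.

Since $G$ is symmetric, the event in the theorem is contained in $\{G(X_1,\dots,X_r)\le\alpha\}$. By Theorem~\ref{THM:VT}, its probability is at most $\alpha$. Letting $\alpha$ decrease to $\max_jB_j(Z_j)$ through non-exceptional values completes the proof.
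\end{proof}

\section{Proofs for the asymptotic theorems}\label{SEC:asymptotic}
In this section we prove Theorems~\ref{THM:main} and~\ref{THM:full}. We turn a bound on the number of disjoint copies into a weighting of the vertices, and then sample vertices at random. For matchings this method is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}; see also~\cite{CLZ}.

\subsection{Preparations}
For $x\in[0,\infty)^r$, put
\[
W(x):=\sum_{i=1}^rs_ix_{(i)}=\sum_{j=1}^r\sigma_j\big(x_{(j)}-x_{(j+1)}\big).
\]
A vertex weighting $w$ \textbf{covers} an $r$-set $\{v_1,\dots,v_r\}$ if $W(w(v_1),\dots,w(v_r))\ge1$. The next lemma is a standard combination of regularity and linear programming duality.

\begin{lemma}\label{LEMMA:cover}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$ and $\K$. Every $n$-vertex $(t+1)\K$-free $r$-graph $\cH$ has a weighting $w\colon V(\cH)\to[0,1/s_1]$ of total weight at most $t+\varepsilon n$ that covers all but at most $\varepsilon n^r$ edges.
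\end{lemma}
\begin{proof}
We may assume that $\varepsilon<1$. Apply Theorem~\ref{THM:regularity} with $\eta:=\varepsilon/5$, and put $N:=|V_1|$. Let $\mathcal R$ be the set of ordered tuples $e=(i_1,\dots,i_r)$ of distinct elements of $[M]$ for which $V_{i_1},\dots,V_{i_r}$ are $\eta$-regular with density at least $2\eta$. Let $\nu$ be the maximum of $\sum_{e\in\mathcal R}f(e)$ over all $f\ge0$ satisfying
\[
\sum_{k=1}^r\ \sum_{e\colon i_k=i}s_kf(e)\le1\quad\text{for every }i\in[M].
\]
Fix an optimal $f$. For each $e\in\mathcal R$ we greedily choose $\lfloor(1-\eta)Nf(e)\rfloor$ copies of $\K$ with $k$-th part in $V_{i_k}$, keeping all copies disjoint. This is possible for the following reason. Each cluster always has at least $\eta N$ unused vertices, so the unused parts of $V_{i_1},\dots,V_{i_r}$ span at least $\eta^{r+1}N^r$ transversal edges. By Theorem~\ref{THM:Erdos}, these edges contain $K^r_{s_r,\dots,s_r}$, necessarily with one part in each cluster. It follows that $t\ge(1-\eta)N\nu-M^r$. As $N\nu\le n$, we get $N\nu\le t+\varepsilon n$.

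By duality, there are $w_1,\dots,w_M\ge0$ with sum $\nu$ such that $\sum_ks_kw_{i_k}\ge1$ for all $e\in\mathcal R$. These inequalities survive if each $w_i$ is replaced by $\min\{w_i,1/s_1\}$. Give this weight to every vertex of $V_i$, and give weight $0$ to $V_0$. An uncovered edge meets $V_0$, or has two vertices in one cluster, or is transversal to an irregular tuple or to a tuple of density less than $2\eta$. There are at most $(\eta+\eta+\eta+2\eta)n^r$ such edges.
\end{proof}

For $\beta\ge0$, let $\Lambda(\beta)$ be the supremum of $\Pb(W(X_1,\dots,X_r)\ge1)$ over i.i.d.\ nonnegative variables with mean at most $\beta$. Sampling $r$ vertices independently and uniformly shows that
\begin{equation}\label{equ:sampling}
\text{a weighting of average at most $\beta$ covers at most }\Lambda(\beta)\,\frac{n^r}{r!}\text{ of the $r$-sets.}
\end{equation}
The definitions of $W$, $\Lambda$, $\lambda$ and $\theta^-$ make sense for real numbers $0<s_1\le\dots\le s_r$. We prove the next lemma in that generality, as Section~\ref{SEC:second} requires it.

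\begin{lemma}\label{LEMMA:Lambda}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $0<\beta_0\le\beta$, then $\Lambda(\beta_0)\le\Lambda(\beta)\le(\beta/\beta_0)^r\Lambda(\beta_0)$. Moreover, $\Lambda$ is continuous on $[0,\infty)$.
\item If $s\beta\le\theta^-$, then $\Lambda(\beta)\le\lambda(\beta)$.
\item If $\theta^+\le s\beta\le1$, or if $s_1=\dots=s_r$ and $s\beta\le1$, then $\Lambda(\beta)\le\lambda(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Keep each $X_i$ independently with probability $\beta_0/\beta$, and otherwise replace it by $0$. The new mean is at most $\beta_0$, and all variables are kept with probability $(\beta_0/\beta)^r$. This gives the nontrivial inequality, and hence continuity on $(0,\infty)$. Continuity at $0$ follows from Markov's inequality, which gives $\Lambda(\beta)\le rs_r\beta$.

(ii) We may assume that $\beta>0$. Put $q:=1-s\beta$ and $c_j:=\frac{1-\sigma_j\beta}{r+1-j}$. Then $c_j$ is the average of the list $s_{j+1}\beta,\dots,s_r\beta,q$. If $s\beta\le\frac s{s+s_r}$, then $q\ge s_r\beta$, so $c_j$ is nondecreasing in $j$. Theorem~\ref{THM:tail}, applied to the variables $X_i/\beta$ with $Z_j:=\sigma_j\beta$, gives the assertion.

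Otherwise $q\ge\frac4{3(r+1)}$, and we take
\[
Z_j:=\max\{\sigma_j\beta,\ 1-(r+1-j)q\},\quad\text{so that}\quad\frac{1-Z_j}{r+1-j}=\min\{c_j,q\}.
\]
To see that this is nondecreasing, it suffices to show that $c_{j+1}<q$ implies $c_j\le c_{j+1}$. If $c_{j+1}<q$, then some $s_i\beta$ with $i\ge j+2$ is smaller than $c_{j+1}$. Hence $s_{j+1}\beta<c_{j+1}$, and indeed $c_j<c_{j+1}$. Since $Z_j\ge\sigma_j\beta$, Theorem~\ref{THM:tail} and Fact~\ref{FACT:binomial} give
\[
\Lambda(\beta)\le\max_jB_j(Z_j)\le\max\{\lambda(\beta),(1-q)^r\}=\lambda(\beta),
\]
where the last step uses $(1-q)^r=B_r(s\beta)$.

(iii) Chebyshev's sum inequality gives $W(x)\le\frac sr\sum_ix_i$. By Theorem~\ref{THM:CSW}, we have $\Lambda(\beta)\le\max\{B_1(s\beta/r),B_r(s\beta)\}$. In the first case the maximum is $B_r(s\beta)$, and in the second case $s/r=s_1$.
\end{proof}

\subsection{Tilings: proofs of Theorems~\ref{THM:main} and~\ref{THM:full}}
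\begin{proof}[Proof of Theorem~\ref{THM:main}]
By Lemma~\ref{LEMMA:cover}, \eqref{equ:sampling} and the uniform continuity of $\Lambda$ on $[0,1]$,
\begin{equation}\label{equ:transfer}
\ex(n,(t+1)\K)\le\Lambda(t/n)\binom nr+o(n^r)
\end{equation}
uniformly for $0\le t\le n/s$. The upper bound now follows from Lemma~\ref{LEMMA:Lambda}(ii) and~(iii). The lower bound is Proposition~\ref{PROP:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:full}]
By~\eqref{equ:transfer}, it suffices to show that $\Lambda\le\lambda$ on $[0,1/s]$. Case~(iii) is contained in Lemma~\ref{LEMMA:Lambda}(iii). In case~(i), Lemma~\ref{LEMMA:Lambda}(ii) deals with $\beta\le\beta_0$. For $\beta\ge\beta_0$, the same lemma gives
\[
\Lambda(\beta)\le(\beta/\beta_0)^r\lambda(\beta_0)=(s\beta)^r\le\lambda(\beta).
\]
In case~(ii), choose $\beta_0$ with $s\beta_0=1-\frac4{3(r+1)}$, which is at most $\frac{r-1}r$ because $r\ge3$. For $j<r$ we have $\sigma_j\le\frac{j(s-s_r)}{r-1}\le\frac{js}{4(r-1)}$. Markov's inequality and Fact~\ref{FACT:numbers} give
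\[
B_j(\sigma_j\beta_0)\le\frac{r\sigma_j\beta_0}j\le\frac14<(s\beta_0)^r.
\]
So case~(i) applies.
\end{proof}

\section{Proof for the second interval}\label{SEC:second}
In this section we prove Theorem~\ref{THM:second}. Applying Lemma~\ref{LEMMA:Lambda} to slightly larger part sizes shows that a nearly extremal $r$-graph has about $s_1t$ vertices of nearly full degree. After that we follow the absorption idea of~\cite{HHLLYZ}, in which a vertex of moderate degree is grouped with $s_1-1$ vertices of nearly full degree.

\begin{proof}[Proof of Theorem~\ref{THM:second}]
Put $m:=s_1(t+1)-1$. Consider a sequence of $n$-vertex $(t+1)F$-free $r$-graphs $\cH$ with $n\to\infty$, $t/n\to\beta\in I$, and
\begin{equation}\label{equ:large}
|\cH|\ge\binom nr-\binom{n-m}r+\ex(n-m,F).
\end{equation}
We will show that, along a subsequence, $\cH-L$ is $F$-free for some $m$-set $L$. This forces equality in~\eqref{equ:large}, with every $r$-set meeting $L$ an edge and $\cH-L\in\EX(n-m,F)$. When $s_1=1$ we have $m=t$, and every $r$-graph of this form is $(t+1)F$-free. Since $I$ is compact, the theorem follows.

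\begin{claim}\label{CLAIM:stability}
Along a subsequence, there is a vertex set $L_1$ with $s_1t-o(n)\le|L_1|\le s_1t$, each of whose vertices lies in $\binom{n-1}{r-1}-o(n^{r-1})$ edges.
\end{claim}
\begin{proof}
Let $s_1':=s_1$ and $s_i':=s_i+\eta$ for $i\ge2$, and define $W'$ and $\Lambda'$ from these numbers. The conditions imposed on $\beta\in I$ are strict inequalities. So by Lemma~\ref{LEMMA:Lambda}(ii), we can fix a small $\eta>0$ and then a small $\zeta>0$ such that $2\zeta s\le\eta(1-\zeta)$ and
\begin{equation}\label{equ:perturbed}
\Lambda'(\beta')\le B_1(s_1\beta')\quad\text{for all }\beta'\in[(1-\zeta)\beta,\beta].
\end{equation}
The function $g(x):=x-\zeta x(1-s_1x)$ is increasing on $[0,1/s_1]$, and $g(x)\ge(1-\zeta)x$. Suppose that $1/s_1\ge x_1\ge\dots\ge x_r\ge0$ and $W(x)\ge1$. Then $1-s_1x_1\le sx_2$, so $\sum_is_ix_i(1-s_1x_i)\le2sx_2$. Therefore
\begin{equation}\label{equ:shrink}
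W'(g(x_1),\dots,g(x_r))\ge W(x)-2\zeta sx_2+\eta(1-\zeta)x_2\ge1.
\end{equation}

Since $\cH$ is $(t+1)\K$-free, Lemma~\ref{LEMMA:cover} gives a weighting $w$ of average at most $\beta+o(1)$ that covers all but $o(n^r)$ edges. Pass to a subsequence on which the average of $w(1-s_1w)$ tends to some $\Delta\in[0,\beta]$. Then $g\circ w$ has average at most $\beta-\zeta\Delta+o(1)$. Combining~\eqref{equ:large}, \eqref{equ:shrink}, \eqref{equ:sampling} for $W'$, and~\eqref{equ:perturbed}, we obtain
\[
B_1(s_1\beta)\le\Lambda'(\beta-\zeta\Delta)\le B_1\big(s_1(\beta-\zeta\Delta)\big).
\]
Hence $\Delta=0$, and all but $o(n)$ weights are within $o(1)$ of $0$ or of $1/s_1$.

Let $U$ be the set of vertices of the second kind. Then $|U|\le s_1t+o(n)$, and all but $o(n^r)$ edges meet $U$. By~\eqref{equ:large}, it follows that $|U|=s_1t+o(n)$ and that only $o(n^r)$ of the $r$-sets meeting $U$ are non-edges. Deleting $o(n)$ vertices from $U$ gives $L_1$.
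\end{proof}

Fix $\xi>0$ such that $(s+1)\xi n^{r-1}\le\binom{n-m}{r-1}$ for large $n$. Let $L_2$ be the set of vertices of degree at least $\xi n^{r-1}$ in $\cH-L_1$. If $|L_1|+|L_2|>m+1$, discard vertices from $L_2$ until equality holds. Put $L:=L_1\cup L_2$, $\ell:=|L|$ and $k:=\lfloor\ell/s_1\rfloor$. Then $|L_2|=o(n)$ and $0\le t+1-k=o(n)$.

\begin{claim}\label{CLAIM:absorb}
We have $k\le t$, and $\cH-L$ is $(t+1-k)F$-free.
\end{claim}
\begin{proof}
Otherwise we can fix $t+1-k$ disjoint copies of $F$ in $\cH-L$ (none if $k=t+1$). They use $o(n)$ vertices. Since $|L_2|\le k$, there are $k$ disjoint $s_1$-subsets of $L$, each with at most one vertex in $L_2$. We extend these sets one at a time to disjoint copies of $\K$, using new vertices outside $L$. By Theorem~\ref{THM:Erdos}, a set $T$ can be extended if there are $\Omega(n^{r-1})$ unused $(r-1)$-sets outside $L$ that form an edge with every vertex of $T$.

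We treat the sets meeting $L_2$ first. During this stage only $o(n)$ vertices outside $L_1$ are unavailable, so there are at least $(\xi-o(1))n^{r-1}$ suitable $(r-1)$-sets. The remaining sets lie inside $L_1$. At least $n-s(t+1)-s_1=\Omega(n)$ vertices outside $L$ are always unused, and all but $o(n^{r-1})$ of their $(r-1)$-subsets are suitable. We obtain $t+1$ disjoint copies of $F$, a contradiction.
\end{proof}

In particular $\ell\le m$, so no vertex was discarded, and $\cH-L$ has maximum degree less than $\xi n^{r-1}$. A maximal family of disjoint copies of $F$ in $\cH-L$ covers at most $s(t-k)\le s(m-\ell)$ vertices. Delete exactly $s(m-\ell)=o(n)$ vertices from $\cH-L$, including these. What remains is $F$-free and has at most $n-m$ vertices. Hence
\begin{align*}
|\cH|&\le\binom nr-\binom{n-\ell}r+s(m-\ell)\xi n^{r-1}+\ex(n-m,F)\\
&\le\binom nr-\binom{n-m}r+\ex(n-m,F)-(m-\ell)\xi n^{r-1},
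\end{align*}
where we used $\binom{n-\ell}r-\binom{n-m}r\ge(m-\ell)\binom{n-m}{r-1}$. By~\eqref{equ:large}, we have $\ell=m$. Thus $k=t$, and $\cH-L$ is $F$-free by Claim~\ref{CLAIM:absorb}. This proves Theorem~\ref{THM:second}.
\end{proof}

\section{Concluding remarks}
The main question left open is the following.

\begin{problem}
Prove~\eqref{equ:Lang} for all part sizes when $\theta^-<st/n<\theta^+$.
\end{problem}

Theorem~\ref{THM:tail} does not require the variables to have the same distribution, and no inequality of that generality can close the window. To see this, take $Z_j=j\theta/r$ with $\theta=r/(r+\delta)$ and $\delta>0$. Let $X_1\in\{0,1+\delta\}$ have mean $1$, and let $X_2=\dots=X_r=1$. The event in Theorem~\ref{THM:tail} then has probability $1/(1+\delta)>\theta^r$. This exceeds $\max_jB_j(Z_j)$ at $\theta=\theta^+$, and so also for slightly smaller $\theta$.

If each $Z_j$ is chosen so that $B_j(Z_j)=\alpha$, then the statistic in Theorem~\ref{THM:tail} is, up to a reflection, the Stringer bound used in auditing; see~\cite{Bickel}. The theorem shows that this bound keeps its nominal level whenever these $Z_j$ satisfy the monotonicity hypothesis.

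Finally, our method gives nothing new for sublinear $t$. In particular, the conjecture of~\cite{HHLLYZ} for equal parts is not addressed between their first two intervals.

\begin{problem}
Let $s_1=\dots=s_r\ge2$. Determine $\ex(n,(t+1)\K)$ asymptotically, in terms of $\ex(n,\K)$, when $t$ has order $\ex(n,\K)/n^{r-1}$.
\end{problem}

\begin{thebibliography}{99}\small
\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet. A density Corr\'adi--Hajnal theorem. \emph{Canad. J. Math.} 67:721--758, 2015.
\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov. Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels. \emph{J. Combin. Theory Ser. A} 119:1200--1215, 2012.
\bibitem{Bickel} P.~J.~Bickel. Inference and auditing: the Stringer bound. \emph{Internat. Statist. Rev.} 60:197--209, 1992.
\bibitem{BDHP} M.~E.~Bock, P.~Diaconis, F.~W.~Huffer and M.~D.~Perlman. Inequalities for linear combinations of gamma random variables. \emph{Canad. J. Statist.} 15:387--395, 1987.
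\bibitem{CLZ} M.~Cao, H.~Liu and H.~Zhang. A near-optimal linear range for the Erd\H{o}s Matching Conjecture. arXiv:2608.19118, 2026.
\bibitem{CLSW} N.~Chen, X.~Liu, L.~Sun and G.~Wang. Tiling $H$ in dense graphs. arXiv:2501.11450, 2025.
\bibitem{CSW} C.~Chi, S.~Sun and Y.~Wang. A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203, 2026.
\bibitem{Chung} F.~R.~K.~Chung. Regularity lemmas for hypergraphs and quasi-randomness. \emph{Random Structures Algorithms} 2:241--252, 1991.
\bibitem{CH} K.~Corr\'adi and A.~Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.} 14:423--439, 1963.
\bibitem{E64} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2:183--190, 1964.
\bibitem{E65} P.~Erd\H{o}s. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8:93--95, 1965.
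\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10:337--356, 1959.
\bibitem{FHWYZZ} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou. Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980, 2026.
\bibitem{Gaffke} N.~Gaffke. Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14:451--467, 2005.
\bibitem{GHSW} L.~Gan, J.~Han, L.~Sun and G.~Wang. Large $Y_{k,b}$-tilings and Hamilton $\ell$-cycles in $k$-uniform hypergraphs. \emph{J. Graph Theory} 104:516--556, 2023.
\bibitem{GH} C.~Grosu and J.~Hladk\'y. The extremal function for partial bipartite tilings. \emph{European J. Combin.} 33:807--815, 2012.
\bibitem{HSW} J.~Han, L.~Sun and G.~Wang. Large $Y_{3,2}$-tilings in $3$-uniform hypergraphs. \emph{European J. Combin.}, 2024.
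\bibitem{HHLLYZ} J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang and Y.~Zhang. Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs. arXiv:2311.15172, 2023.
\bibitem{Lang} R.~Lang. Tiling dense hypergraphs. arXiv:2308.12281, 2023.
\bibitem{MRSWW} J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang and I.~Waudby-Smith. A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661, 2026.
\bibitem{SB} G.~J.~Sz\'ekely and N.~K.~Bakirov. Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126:184--202, 2003.
\bibitem{VT} N.~Vlassis and P.~S.~Thomas. An exact distribution-free test for means of nonnegative random variables. Preprint, 2026.
\end{thebibliography}
\end{document}
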